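\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Symbolic dynamics for the Teichm\"uller flow]
{A short construction of symbolic dynamics for the Teichm\"uller flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Hamenst\"adt about the
Teichm\"uller flow on a component of a stratum of abelian or quadratic
differentials. The flow has a finite-to-one coding by a transitive
subshift of finite type which captures every invariant probability
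measure, and the Masur--Veech measure is its only measure of maximal
entropy. The proofs use elementary flat geometry, and the coding
we obtain is bounded-to-one.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed oriented surface $S$ of genus $g$ with $m$ marked
points, where $3g-3+m\geq 2$. The moduli space of area one quadratic
differentials on $S$ which have simple poles at the marked points, have no
other poles and are not squares is divided into \emph{strata} according to
the orders of the zeros. For $m=0$ the moduli space of area one abelian
differentials is divided in the same way. Throughout, $\cQ$ is a connected
component of one of these strata, consisting of differentials with $\ell$
zeros. It is a real hypersurface in a complex orbifold of dimension
$h=2g+\ell+m-2$ in the quadratic case and $h=2g+\ell-1$ in the abelian
case. We put
\[p=4g-4+2(\ell+m).\]

A differential defines a singular flat metric on $S$. The
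\emph{Teichm\"uller flow} $\Phi^t$ on $\cQ$ multiplies horizontal lengths
by $e^t$ and vertical lengths by $e^{-t}$. For abelian differentials it is
classically coded by Rauzy--Veech induction \cite{Ra79,V82,AGY06}. Versions
of this induction for quadratic differentials were developed by Boissy and
Lanneau \cite{BL09}, following Danthony and Nogueira \cite{DN90}, and by
Avila and Resende \cite{AR12}. A coding by veering triangulations is given
in \cite{BD19}. Using train tracks, Hamenst\"adt \cite{H11} obtained a
coding over a finite alphabet which accounts for \emph{all} invariant
probability measures. Our goal is a simple proof of her theorem.

For its statement, recall that a \emph{subshift of finite type}
$(\Omega,\sigma)$ can be given as the shift on the biinfinite paths in a
finite directed graph. A sequence in $\Omega$ is \emph{normal} if every
finite path occurs infinitely often in its forward half and in its backward
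half. As in \cite{H11}, a \emph{semi-conjugacy} of one flow into another is
a continuous map which intertwines them, and spaces of probability measures
carry the weak$^*$-topology.

\begin{theo}\label{coding}
For every component $\cQ$ of a stratum of abelian or quadratic
differentials there are
\begin{itemize}
\item a topologically transitive subshift of finite type $(\Omega,\sigma)$,
\item an invariant dense Borel set $\cU\subset\Omega$ which contains every
normal sequence,
\item a continuous function $\rho:\cU\to(0,\log 2)$, which is the roof
function of a suspension flow $(X,\Theta^t)$ over $\cU$,
\end{itemize}
and a semi-conjugacy $\Xi:(X,\Theta^t)\to(\cQ,\Phi^t)$ which is at most
$p$-to-one. Push-forward by $\Xi$ is a continuous surjection from the
$\Theta^t$-invariant Borel probability measures on $X$ to the
$\Phi^t$-invariant Borel probability measures on $\cQ$.
\end{theo}

This is Theorem 1 of \cite{H11}, with the addition of the bound $p$. Our
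subshift differs from the one in \cite{H11}, for which the semi-conjugacy
is finite-to-one without a uniform bound.

Let $\lambda$ be the \emph{Masur--Veech measure}, the invariant probability
measure on $\cQ$ in the Lebesgue class, and write $h_\mu$ for the entropy
of an invariant probability measure $\mu$. The coding also gives a short
proof of Theorem 2 of \cite{H11}, which for abelian differentials is due to
Bufetov and Gurevich \cite{BG11}.

\begin{theo}\label{entropy}
Every $\Phi^t$-invariant Borel probability measure $\mu$ on $\cQ$ satisfies
$h_\mu\leq h$, with equality if and only if $\mu=\lambda$.
\end{theo}

The proof of the coding theorem in \cite{H11} rests on a description of
strata by train tracks and on Masur's theorems on unique ergodicity and on
asymptotic Teichm\"uller rays. Its hardest step, finiteness of the fibers,
uses hyperbolicity of the curve graph and estimates for the Teichm\"uller
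metric. None of this is needed here. We mark one horizontal separatrix, and
a differential with this marking has at most one code. The proofs of the
entropy theorem in \cite{BG11,H11} control the variations of a roof
function in order to apply the thermodynamic formalism of Buzzi and Sarig
\cite{BS03}. We replace this by one volume estimate and Jensen's
inequality.

Several of the underlying ideas are classical. Cutting the surface into
rectangles over a shrinking horizontal segment is Rauzy--Veech induction;
see \cite{BD21} for an account in terms of rooted differentials. Our tight
words play the role of the strongly positive paths of \cite{AGY06} and of
the weakly tight sequences of \cite{H11}. The volume estimate is of the
kind used in \cite{V82,BG11}, inducing on a cylinder appears in
\cite{BG11,H11}, and the uniqueness argument goes back to Adler and Weiss
\cite{AW70} and Bowen \cite{Bo74}. The point of our setup is to use the
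lengths of all edges of the rectangle decomposition as coordinates. An
induction step is then symmetric in the horizontal and the vertical
direction, and the Markov property can be read off from one figure. Abelian
and quadratic differentials are treated together, and we need no
generalized permutations, irreducibility criteria, suspension data or
results on Rauzy classes. We quote only the three standard facts in Section
\ref{sec:flat}, Birkhoff's contraction theorem, and basic measure and
ergodic theory.

\medskip
\noindent{\bf Organization of the article and outline of the proofs.}
In Section \ref{sec:strata} we cut a differential into rectangles. There
are finitely many patterns, and the parameters for each pattern form a
product of two cones. In Section \ref{sec:symbolic} we show that shortening
the horizontal segment acts on these cones by linear maps with a Markov
property, and we define $\Omega$. In Section \ref{sec:dynamics} we recover
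a differential from a sequence by intersecting nested cones, which proves
Theorem \ref{coding}. Theorem \ref{entropy} is proved in Section
\ref{sec:max} by computing the Lebesgue measure of cylinders.

\section{Strata and rectangles}\label{sec:strata}

In this section we collect the facts we quote and introduce our
coordinates.

\subsection{Rooted differentials}\label{sec:flat}

The zeros and poles of a differential $q$ are its \emph{singular points}. A
horizontal or vertical \emph{separatrix} is a ray in that direction which
starts at a singular point. Either it is infinite, or it ends at a singular
point and is a \emph{saddle connection}. There are $p$ horizontal and $p$
vertical separatrices. We call $q$ \emph{Keane} if all of them are
infinite. We use the following facts.
\begin{enumerate}
\item[(A)] Without the area normalization, a stratum has orbifold charts in
$\mathbb{C}^h$ given by relative periods (of $\sqrt q$ in the quadratic
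case). They define a Lebesgue measure. The measure of a set of area one
differentials is defined as the Lebesgue measure of the cone formed by
their rescalings of area at most one. See \cite{V90}.
\item[(B)] This measure on $\cQ$ is finite, invariant and ergodic for
$\Phi^t$ \cite{M82,V82,V86,V90}. Its normalization is $\lambda$.
\item[(C)] Every horizontal or vertical separatrix of a Keane differential
is dense in $S$ (\cite{K75}, \cite[\S 11]{St84}).
\end{enumerate}

Call a point \emph{recurrent} if it belongs to both its $\alpha$- and its
$\omega$-limit set. For a finite invariant measure, almost every point is
recurrent. A recurrent differential is Keane. Indeed, the length of a
shortest saddle connection in any direction is a positive continuous
function on $\cQ$, whereas a vertical or horizontal saddle connection
shrinks to zero under $\Phi^t$ as $t\to\infty$ or $t\to-\infty$.

A \emph{root} of $q$ is a horizontal separatrix. In the abelian case we
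require that it points in the positive direction, so that it determines the
sign of the one-form. Let $\cR$ be the space of rooted differentials of any
area whose rescaling lies in $\cQ$, and let $\cR_1\subset\cR$ be the area
one locus. An automorphism which fixes a root is trivial, so $\cR$ is a
manifold, possibly disconnected. The forgetful map
\[\pi:\cR_1\to\cQ\]
is a finite orbifold covering. It is proper, at most $p$-to-one, and
commutes with $\Phi^t$. The construction in (A) gives a finite invariant
measure $\hat\lambda$ on $\cR_1$ which projects to a multiple of $\lambda$.

\subsection{Diagrams}

For $q\in\cR$ let $L$ be the root, parametrized by arc length. We write
$L(a,b)$, $L[a,b]$ and so on for the images of intervals.

\begin{definition}\label{admissible}
A number $s>0$, smaller than the length of $L$, is \emph{admissible} for
$q$ if the following holds.
\begin{enumerate}
\item Each vertical separatrix meets $L(0,s)$, and the $p$ points of first
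intersection are distinct. The segment of a separatrix up to this point is
called a \emph{prong}.
\item Some prong passes through $L(s)$.
\end{enumerate}
The \emph{diagram} $G(q,s)$ is the union of $L[0,s]$ and the prongs.
\end{definition}

A diagram is a graph. Its vertices are the singular points, the ends of the
prongs and $L(s)$, and it has $p+1$ horizontal and $p+1$ vertical edges. At
a singular point, consecutive prongs make an angle $\pi$, and the root
bisects one of these angles. All other vertices are T-junctions. Cutting
along the diagram therefore produces compact flat surfaces whose boundaries
are geodesic except for corners of angle $\pi/2$. Every boundary circle has
a corner, since a walk along $L[0,s]$ leads to one of its ends, and a walk
along prongs leads to the end of a prong. By the Gauss--Bonnet theorem,
each piece is a disc with four corners, that is, a Euclidean rectangle.

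The \emph{type} of a diagram is its class under orientation preserving
homeomorphisms which respect the singular points, the root and the set of
horizontal edges. There are finitely many types, and the root identifies
the edges of any two diagrams of the same type. For a type $v$, let
$W_v\subset(0,\infty)^{p+1}$ be the convex cone of those assignments $w$ of
lengths to the horizontal edges for which the two horizontal sides of each
rectangle $R$ have the same length, denoted $w(R)$. Define the cone $Y_v$
of lengths $y$ of the vertical edges, and the heights $y(R)$, in the same
way. Write $|\cdot|$ for the sum of the coordinates. Since every edge has
two sides,
\begin{equation}\label{sum}
|w|=\sum_Rw(R),\qquad |y|=\sum_Ry(R).
\end{equation}

\begin{lemma}\label{cell}
For $(w,y)\in W_v\times Y_v$ there is a unique $q_v(w,y)\in\cR$ which has a
diagram of type $v$ with edge lengths $(w,y)$. The map
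$q_v:W_v\times Y_v\to\cR$ is a local homeomorphism. Both cones have
dimension $h$, and the Lebesgue measure pulls back to a constant multiple
of $dw\,dy$.
\end{lemma}

\begin{proof}
Glue rectangles with the given measurements in the pattern $v$. The cone
angles and the linear holonomy of the result depend only on $v$. The result
varies continuously over the connected set $W_v\times Y_v$, so it stays in
$\cR$. Conversely, a diagram consists of finitely many compact segments
which start at singular points, meet no further singular point, and
otherwise intersect transversely at distinct points. Hence it persists
under small deformations of the differential, if we let $L(s)$ follow the
prong through it. The edge lengths of the deformed diagram give a
continuous local inverse of $q_v$.

A path between singular points can be homotoped into the diagram. So the
real parts of the periods are linear functions of $w$, and the imaginary
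parts are linear functions of $y$. As $q_v$ is a local homeomorphism, both
linear maps are isomorphisms onto $\mathbb{R}^h$.
\end{proof}

We denote the diagram in the lemma by $(v,w,y)$. Its admissible number is
$|w|$, its area is $\sum_Rw(R)y(R)$, and
$\Phi^tq_v(w,y)=q_v(e^tw,e^{-t}y)$.

\begin{lemma}\label{sequence}
The admissible numbers of a Keane differential $q\in\cR$ form a decreasing
sequence $(s_i)_{i\in\mathbb{Z}}$ with $s_i\to0$ and $s_{-i}\to\infty$ as
$i\to\infty$.
\end{lemma}

\begin{proof}
Two prongs with the same end would form a saddle connection. With (C) this
shows that condition (1) holds for every $s>0$. Thus $s$ is admissible if
and only if some vertical separatrix passes through $L(s)$ before it meets
$L(0,s)$. For an admissible $s\in[a,b]$, where $a>0$, the point $L(s)$ lies
on one of the prongs for $L(0,a)$. So there are finitely many such $s$.

Let $t>0$. The last end of a prong on $L(0,t)$ gives an admissible number
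smaller than $t$. Next choose a compact initial segment of a vertical
separatrix which misses $L(0,t]$. By (C) the root crosses it, and the first
crossing gives an admissible number larger than $t$.
\end{proof}

\section{A symbolic system}\label{sec:symbolic}

In this section we compare consecutive diagrams and construct the subshift.

\subsection{Moves}

Let $G=G(q,s)$ be a diagram, and let $L(s')$ be the last end of a prong
along $L(0,s)$. No number in $(s',s)$ is admissible, since the prongs for
such a number are those of $G$. If $s'$ is admissible, as it always is when
$q$ is Keane, we call the passage from $G$ to $G'=G(q,s')$ a \emph{move}.

To describe it, let $e=L[s',s]$ be the last horizontal edge of $G$. On the
side from which the prong arrives at $L(s')$, the edge $e$ is an entire
side of a rectangle $R_0$. On the other side it is a proper part of a side
of a rectangle $R'$. Thus $R'$ is wider than $R_0$, and in particular
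$R'\neq R_0$. In $G'$ the prong continues beyond $L(s')$ by a segment $f$
across $R'$. Both sides of $e$ are already accounted for, so the opposite
side of $R'$ does not contain $e$, and $f$ ends in $L(0,s')$. Hence $G'$
arises from $G$ by adding $f$ and erasing $e$. The segment $f$ cuts $R'$
into rectangles $R_1,R_2$ as in Figure A.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(175,105)(0,-18)
\put(0,0){\line(1,0){145}}
\put(0,45){\line(1,0){145}}
\put(90,85){\line(1,0){55}}
\put(0,0){\line(0,1){45}}
\put(90,0){\line(0,1){85}}
\put(145,0){\line(0,1){85}}
\put(36,19){$R_1$}
\put(112,19){$R_2$}
\put(112,65){$R_0$}
\put(115,48){$e$}
\put(81,19){$f$}
\put(90,45){\circle*{4}}
\put(63,51){$L(s')$}
\put(145,45){\circle*{4}}
\put(150,42){$L(s)$}
\put(55,-16){Figure A}
\end{picture}
\end{center}
\end{figure}

So the graph $G\cup G'$ also cuts $S$ into rectangles. From it we obtain
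$G$ by merging $R_1$ and $R_2$ along their common side $f$, and we obtain
$G'$ by merging $R_0$ and $R_2$ along their common side $e$.

The type of a move is the class of the pair $(G,G')$ under homeomorphisms
as above. Let $\Gamma_0$ be the finite directed graph whose vertices are
the types of diagrams and whose arrows are the types of moves. The next
lemma is the Markov property. Linear maps between cones are understood to
be defined on their linear spans.

\begin{lemma}\label{markov}
For each arrow $a$ from $v$ to $v'$ there are linear isomorphisms $A_a,B_a$
with $A_aW_{v'}\subset W_v$ and $B_aY_v\subset Y_{v'}$ such that the moves
of type $a$ are precisely
\[(v,A_aw',y)\longrightarrow(v',w',B_ay),\qquad w'\in W_{v'},\ y\in Y_v.\]
The map $A_a$ is a bijection on integer points, and
$|w'|<|A_aw'|<2|w'|$ for $w'\in W_{v'}$.
\end{lemma}

\begin{proof}
By gluing rectangles, the moves of type $a$ correspond to the assignments
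of positive lengths to the edges of $G\cup G'$ for which opposite sides of
each rectangle have equal length. The horizontal edges of $G\cup G'$ are
those of $G'$ together with $e$. The edge $e$ occurs only in the equations
for $R_0$ and $R_2$. These say that the two horizontal sides of
$R_0\cup R_2$ have the same length, and that this is the length of $e$. So
the horizontal lengths are parametrized by $W_{v'}$. The same argument with
$f,R_1,R_2$ shows that the vertical lengths are parametrized by $Y_v$.

Each edge of $G$ or $G'$ is a union of edges of $G\cup G'$. This defines
$A_a$ and $B_a$, with integer coefficients. Conversely, $f$ has distance
$w(e)$ from a vertical side of $R'$, so the horizontal lengths in
$G\cup G'$ are integral linear functions of the horizontal lengths $w$ in
$G$. Thus $A_a$ has an integral left inverse, and by the symmetric argument
so does $B_a$. These are inverses since all the cones have dimension $h$.
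Finally, $|w'|=|w|-w(e)$, and (\ref{sum}) gives
$|w|\geq w(R_0)+w(R')>2w(e)$.
\end{proof}

A \emph{word} is a finite path $u=a_1\cdots a_n$ in $\Gamma_0$, say from
$v$ to $v'$. Put $A_u=A_{a_1}\cdots A_{a_n}$ and
$B_u=B_{a_n}\cdots B_{a_1}$. By induction, the moves starting from
$(v,w,y)$ follow $u$ if and only if $w$ lies in the open subcone
$A_uW_{v'}$ of $W_v$. They then lead to $(v',A_u^{-1}w,B_uy)$.

\subsection{Itineraries}

By Lemma \ref{sequence}, a Keane differential $q\in\cR$ determines a
biinfinite path $(x_i)$ in $\Gamma_0$, where $x_i$ is the type of the move
from $G(q,s_i)$ to $G(q,s_{i+1})$. We call it the \emph{itinerary} of $q$.
It is defined up to a shift and is constant along orbits of $\Phi^t$.

\begin{definition}
A word $u$ from $v$ to $v'$ is \emph{tight} if for all $w\in W_{v'}$ and
$y\in Y_v$, every coordinate of $A_uw$ is at least $|w|$ and every
coordinate of $B_uy$ is at least $|y|$.
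\end{definition}

\begin{lemma}\label{tight}
The itinerary of a Keane differential $q\in\cR$ contains a tight word.
\end{lemma}

\begin{proof}
Write $G_i=G(q,s_i)=(v_i,w_i,y_i)$. We show that $u=x_0\cdots x_{n-1}$ is
tight for large $n$. Let $f$ be the edge of $G_n$ added in the last move,
and call the other vertical edges of $G_n$ \emph{long}. They are initial
segments of separatrices and end in $L(0,s_n]$, so their lengths tend to
infinity with $n$. By (C), for large $n$ each long edge meets the interior
of every rectangle of $G_0$ and crosses every horizontal edge of $G_0$ at a
point interior to both edges. The two sides of $f$ lie on different
rectangles, so every rectangle of $G_n$ has a side consisting of long
edges. Hence each horizontal edge of $G_0$ meets the interior of every
rectangle of $G_n$.

A horizontal edge of $G_0$ has its endpoints on the prongs of $G_n$. It is
therefore made up of full crossings of rectangles of $G_n$, and possibly of
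edges of $G_n$. This expresses its length as a sum of numbers $w_n(R)$, in
which every rectangle $R$ of $G_n$ occurs, and of coordinates of $w_n$. In
the same way, the length of a long edge is a sum of numbers $y_0(R)$, in
which every rectangle $R$ of $G_0$ occurs, and of coordinates of $y_0$.

As in Lemma \ref{cell}, the pattern $G_0\cup G_n$ persists under small
deformations of $q$. So these linear expressions for the coordinates of
$A_uw_n$ and $B_uy_0$ are valid on open subsets of $W_{v_n}$ and $Y_{v_0}$,
and hence everywhere. By (\ref{sum}), this gives the required inequalities
for all edges except $f$. But $f$ is an entire side of a rectangle of $G_n$
whose opposite side consists of long edges, so the inequality holds for $f$
as well.
\end{proof}

\begin{lemma}\label{limit}
Let $q,z\in\cR$ be Keane, and suppose that $\Phi^{t_k}z\to q$ where
$t_k\to\infty$ (or $t_k\to-\infty$). Then every word in the itinerary of
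$q$ occurs infinitely often in the forward (or backward) half of the
itinerary of $z$.
\end{lemma}

\begin{proof}
Let the word $u$ start at the diagram $(v,w,y)$ of $q$. By Lemma
\ref{cell}, for large $k$ we have $\Phi^{t_k}z=q_v(w_k,y_k)$ with
$w_k\to w$. Following $u$ is an open condition on $w$. So for large $k$ the
word $u$ starts at the admissible number $e^{-t_k}|w_k|$ of $z$, and these
numbers tend to zero (or to infinity).
\end{proof}

\begin{lemma}\label{component}
There is a strongly connected component $\Gamma$ of $\Gamma_0$ such that
every Keane differential in $\cQ$ has a root for which its itinerary lies
in $\Gamma$.
\end{lemma}

\begin{proof}
As $\lambda$ is ergodic and has full support, there is a Keane differential
$z\in\cR_1$ such that the $\omega$-limit set of $\pi(z)$ is $\cQ$. The
arrows which occur infinitely often in the forward half of its itinerary
lie in a single strongly connected component $\Gamma$. If $q\in\cQ$ is
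Keane, choose $t_k\to\infty$ with $\pi(\Phi^{t_k}z)\to q$. Since $\pi$ is
proper, a subsequence of $\Phi^{t_k}z$ converges to a point of
$\pi^{-1}(q)$. By Lemma \ref{limit}, the itinerary of this point lies in
$\Gamma$.
\end{proof}

Let $(\Omega,\sigma)$ be the shift on the biinfinite paths in $\Gamma$.
This is a subshift of finite type whose alphabet is the set of arrows of
$\Gamma$. Since $\Gamma$ is strongly connected, the shift is topologically
transitive and normal sequences are dense.

\section{Symbolic dynamics for the flow}\label{sec:dynamics}

In this section we prove Theorem \ref{coding}. Let $\cU\subset\Omega$ be
the set of sequences in which some tight word occurs infinitely often in
both halves. This is an invariant Borel set. By Lemmas \ref{tight} and
\ref{component} there is a tight word in $\Gamma$. Therefore $\cU$ contains
all normal sequences, and it is dense.

\subsection{The roof function}

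The \emph{Hilbert distance} between the rays through two points $w,w'$ of
one of the cones $W_v,Y_v$ is
$\log\max_{i,j}\frac{w_iw'_j}{w'_iw_j}$, where $i,j$ run over the
coordinates. By Birkhoff's theorem \cite{Bi57}, a linear map from one such
cone into another whose image has diameter $D\leq\infty$ is
$\tanh(D/4)$-Lipschitz for this distance.

\begin{lemma}\label{rays}
Let $x\in\cU$, and let $v_i$ be the initial vertex of the arrow $x_i$. Each
of the decreasing sequences of cones
\[A_{x_0\cdots x_{n-1}}W_{v_n}\subset W_{v_0},\qquad
B_{x_{-n}\cdots x_{-1}}Y_{v_{-n}}\subset Y_{v_0}\qquad(n\geq1)\]
intersects in a single ray, and these rays depend continuously on $x$.
\end{lemma}

\begin{proof}
For a tight word $u$ from $v$ to $v'$, the map $A_u$ sends the compact set
$\{w\in\overline{W_{v'}}:|w|=1\}$ into $W_v$. So $A_uW_{v'}$ has finite
diameter, and $A_u$ is a strict contraction. One such $u$ occurs infinitely
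often in $x_0x_1\cdots$. It follows that the diameters of the cones in the
first sequence tend to zero, and that each of them contains the closure of
a later one, apart from the origin. Hence they intersect in one ray. All
sequences close to $x$ have the same $n$-th cone, which gives continuity.
The argument for the second sequence is identical.
\end{proof}

Let $w(x)$ and $y(x)$ be the points on these rays for which $|w(x)|=1$ and
\[\xi(x)=q_{v_0}(w(x),y(x))\]
has area one. Define
\[\rho(x)=\log|A_{x_0}w(\sigma x)|.\]
The maps $\xi:\cU\to\cR_1$ and $\rho$ are continuous, and
$0<\rho<\log2$ by Lemma \ref{markov}. Uniqueness of the rays gives
\begin{equation}\label{cocycle}
A_{x_0}w(\sigma x)=e^{\rho(x)}w(x),
\end{equation}
and it shows that $B_{x_0}y(x)$ is a multiple of $y(\sigma x)$. Since a
move does not change the surface, and hence not its area, the diagram
$(v_0,w(x),y(x))$ passes by a move of type $x_0$ to
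$(v_1,e^{-\rho(x)}w(\sigma x),e^{\rho(x)}y(\sigma x))$. Consequently
\begin{equation}\label{equivariant}
\Phi^{\rho(x)}\xi(x)=\xi(\sigma x).
\end{equation}

By (\ref{cocycle}), the sum of $\rho$ along an occurrence of a tight word
is at least $\log(p+1)$. Thus
\begin{equation}\label{diverge}
\sum_{i\geq0}\rho(\sigma^ix)=\sum_{i<0}\rho(\sigma^ix)=\infty
\qquad(x\in\cU).
\end{equation}
Let $X$ be the quotient of $\{(x,t):x\in\cU,\ 0\leq t\leq\rho(x)\}$ by the
identifications $(x,\rho(x))\sim(\sigma x,0)$. By (\ref{diverge}),
translation in the second coordinate defines a flow $\Theta^t$ on $X$ for
all times.

\subsection{The semi-conjugacy}

\begin{proposition}\label{injective}
The formula $\hat\Xi(x,t)=\Phi^t\xi(x)$ defines an injective semi-conjugacy
$\hat\Xi:(X,\Theta^t)\to(\cR_1,\Phi^t)$. Its image contains every Keane
differential in $\cR_1$ whose itinerary lies in $\cU$.
\end{proposition}

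\begin{proof}
By (\ref{equivariant}), the map is well defined, continuous and
equivariant. Let $q=\hat\Xi(x,t)$ with $0\leq t<\rho(x)$, and define
$(s_i)_{i\in\mathbb{Z}}$ by $s_0=e^t$ and
$s_{i+1}=e^{-\rho(\sigma^ix)}s_i$. These numbers are admissible for $q$,
and $G(q,s_i)$ passes to $G(q,s_{i+1})$ by a move of type $x_i$. A move
skips no admissible number, so by (\ref{diverge}) there are no others.
Since $s_1<1\leq s_0$, the number $e^t$ is the smallest admissible number
of $q$ which is at least one. Hence $q$ determines $t$, the sequence
$(s_i)$, and $x$.

Now let $q\in\cR_1$ be Keane, with itinerary $x\in\cU$. After applying the
flow we may assume that $s_0=1$. The horizontal and vertical edge lengths
of $G(q,1)$ then lie in all the cones of Lemma \ref{rays}, and therefore
$q=\xi(x)$.
\end{proof}

\subsection{Invariant measures}

An injective Borel map between standard Borel spaces is a Borel isomorphism
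onto a Borel set. So $\hat\Xi$ identifies the invariant measures on $X$
with the invariant measures on $\cR_1$ which are concentrated on
$\hat\Xi(X)$.

\begin{proof}[Proof of Theorem \ref{coding}]
By Proposition \ref{injective}, the map $\Xi=\pi\circ\hat\Xi$ is a
semi-conjugacy which is at most $p$-to-one. Since $\Xi$ is continuous, so
is push-forward by $\Xi$. It remains to lift an invariant probability
measure $\mu$ from $\cQ$ to $X$.

Let $\cK\subset\cR_1$ be the set of Keane differentials whose itinerary
lies in $\Gamma$. It is invariant. It is a Borel set because the Keane
differentials form a Borel set, in which the occurrence of a given arrow is
an open condition. For $\mu$-almost every $q$, the finite set
$\pi^{-1}(q)\cap\cK$ is nonempty by Lemma \ref{component}. Integrating the
uniform probability measures on these sets against $\mu$ gives a
probability measure $\hat\mu$ on $\cK$ with $\pi_*\hat\mu=\mu$. It is
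invariant since the flow maps these finite sets bijectively to one another.

Almost every point for $\hat\mu$ is recurrent. The itinerary of such a
point contains a tight word by Lemma \ref{tight}, and by Lemma \ref{limit}
this word occurs infinitely often in both halves. Proposition
\ref{injective} now shows that $\hat\mu$ is concentrated on $\hat\Xi(X)$,
so it defines the required measure on $X$.
\end{proof}

\section{The measure of maximal entropy}\label{sec:max}

In this section we deduce Theorem \ref{entropy} from an estimate for the
Lebesgue measure of cylinders.

\subsection{Returns to a tight word}

Fix a tight word $u$ in $\Gamma$, from $v$ to $v'$, and put
$K=A_uW_{v'}\subset W_v$. By tightness there is $c>0$ such that all
coordinates of any $w\in K$ with $|w|=1$ are at least $c$. For such $w$, a
move shortens the horizontal segment from $1$ to at most $1-c<e^{-c}$.

Let $C\subset\cU$ be the set of all $x$ such that $x_0x_1\cdots$ begins
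with $u$ and $u$ occurs infinitely often in both halves of $x$. Let
$T:C\to C$ be the first return map of $\sigma$. The union $X_u\subset X$ of
the orbits through $C$ is the suspension of $T$ with a roof function
$r\geq\rho>c$. Since $r$ is bounded below, the invariant probability
measures on $X_u$ are the normalizations of the measures $\eta\times dt$,
where $\eta$ is a $T$-invariant probability measure on $C$ with
$\int r\,d\eta<\infty$. Put $r_n=\sum_{i=0}^{n-1}r\circ T^i$.

For $x\in C$, the $n$-th return occurs after a loop
$\gamma=x_0\cdots x_{N-1}$ at $v$. Let $\cP_n$ be the countable partition
of $C$ according to this loop. Its element $\cP_n(x)$ consists of the
sequences in $C$ whose forward half begins with $\gamma u$. We have
$\cP_n=\bigvee_{i=0}^{n-1}T^{-i}\cP_1$, and the partitions $T^i\cP_1$
$(i\in\mathbb{Z})$ generate the Borel $\sigma$-algebra of $C$.

\begin{lemma}\label{volume}
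The set $\hat\Xi(X_u)$ has positive $\hat\lambda$-measure. Let $\lambda_u$
be the probability measure on $X_u$ obtained by restricting and normalizing
$\hat\lambda$, and let $\kappa$ be the corresponding $T$-invariant
probability measure on $C$. There is $M>0$ such that
\[\bigl|\log\kappa(\cP_n(x))+h\,r_n(x)\bigr|\leq M
\qquad\text{for all }x\in C,\ n\geq1.\]
\end{lemma}

\begin{proof}
Let $\Delta=\{(w,y)\in K\times Y_v:|w|=|y|=1\}$. By (\ref{sum}), the area
$\alpha=\sum_Rw(R)y(R)$ lies in $[c,1]$ on $\Delta$. The points
\[\Phi^tq_v(w,y/\alpha),\qquad(w,y)\in\Delta,\quad 0<t<c,\]
form an open set $F\subset\cR_1$. They are pairwise distinct, because $e^t$
is the smallest admissible number which is at least one. Almost every point
of $F$ is recurrent. By Lemma \ref{limit}, its itinerary contains $u$
infinitely often in both halves, and so it stays in the strongly connected
component $\Gamma$. By Proposition \ref{injective} and its proof, $F$
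agrees with $\hat\Xi(C\times(0,c))$ up to a null set. This proves the first
claim.

Let $\gamma$ be the loop which defines $\cP_n(x)$. Then $\kappa(\cP_n(x))$
is a fixed multiple of the $\hat\lambda$-measure of the part of $F$ where
$w\in A_\gamma K$. The cone over this part consists of the differentials
$q_v(aw,by)$ with $a,b>0$ and
\[(w,y)\in\Delta,\quad w\in A_\gamma K,\quad ab\alpha\leq1,\quad
1<\frac{a}{b\alpha}<e^{2c}.\]
By Lemma \ref{cell}, the Lebesgue measure in these polar coordinates is a
multiple of $(ab)^{h-1}da\,db\,dw\,dy$. The substitution $b'=b\alpha$ shows
that the integral over $a,b$ is a constant times $\alpha^{-h}$, and
$1\leq\alpha^{-h}\leq c^{-h}$. Write $\asymp$ for equality up to a factor
bounded above and below independently of $x$ and $n$. We obtain
\[\kappa(\cP_n(x))\asymp\vol\{w\in A_\gamma K:|w|\leq1\}
=\vol\{w\in K:|A_\gamma w|\leq1\}.\]
The equality holds because $A_\gamma$ is an automorphism of the lattice of
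integer points in the span of $W_v$, and so preserves volume.

If $w,w'\in K$ and $|w|=|w'|=1$, then $w-cw'\in W_v$, and hence
$|A_\gamma w|\geq c|A_\gamma w'|$. By (\ref{cocycle}), the point
$w(T^nx)\in K$ satisfies $|A_\gamma w(T^nx)|=e^{r_n(x)}$. Therefore
$|A_\gamma w|\asymp e^{r_n(x)}|w|$ on $K$. As $K$ has dimension $h$, we
conclude that $\kappa(\cP_n(x))\asymp e^{-hr_n(x)}$.
\end{proof}

\subsection{Comparing entropies}

\begin{lemma}\label{compare}
We have $h_{\lambda_u}=h$. Every invariant probability measure $\nu$ on
$X_u$ satisfies $h_\nu\leq h$, and equality implies $\nu\ll\lambda_u$.
\end{lemma}

\begin{proof}
Let $\eta$ be the $T$-invariant probability measure corresponding to $\nu$,
and put $\bar r=\int r\,d\eta$. The quantities
\[H_n=-\sum_{P\in\cP_n}\eta(P)\log\eta(P),\qquad
D_n=\sum_{P\in\cP_n}\eta(P)\log\frac{\eta(P)}{\kappa(P)}\]
are well defined in $[0,\infty]$, the second because its terms are at least
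$\eta(P)-\kappa(P)$. Integrating the estimate of Lemma \ref{volume} against
$\eta$ gives
\begin{equation}\label{balance}
|H_n+D_n-nh\bar r|\leq M.
\end{equation}
In particular, the generator $\cP_1$ has finite entropy. By the
Kolmogorov--Sinai theorem \cite{Ro67}, the entropy of $T$ for $\eta$ equals
$\lim H_n/n=\inf H_n/n$. By Abramov's formula \cite{Ab59} it also equals
$h_\nu\bar r$. So (\ref{balance}) yields $h_\nu\leq h$. For
$\nu=\lambda_u$ we have $D_n=0$, and equality holds.

Suppose that $h_\nu=h$. Then $H_n\geq nh\bar r$, and hence $D_n\leq M$ for
all $n$. Let $E$ be a union of elements of $\cP_n$, with complement $E'$.
By Jensen's inequality,
\[M\geq\eta(E)\log\frac{\eta(E)}{\kappa(E)}
+\eta(E')\log\frac{\eta(E')}{\kappa(E')}
\geq\eta(E)\log\frac1{\kappa(E)}-\log2.\]
By invariance, the same bound holds for unions of elements of
$T^n\cP_{2n}$. As $n$ varies, these unions form an algebra which generates
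the Borel sets. Given a Borel set $Z$ with $\kappa(Z)=0$, we can therefore
find sets $E_j$ in this algebra with $\kappa(E_j)\to0$ and
$\eta(E_j)\to\eta(Z)$. The bound forces $\eta(Z)=0$. Thus $\eta\ll\kappa$
and $\nu\ll\lambda_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
A factor map with finite fibers preserves entropy, by the Abramov--Rokhlin
formula \cite{AR62}. For every tight word $u$ in $\Gamma$, the invariant
probability measure $\Xi_*\lambda_u$ is absolutely continuous with respect
to $\lambda$, and so it equals $\lambda$ by ergodicity. Lemma \ref{compare}
gives $h_\lambda=h$.

Let $\mu$ be an ergodic invariant probability measure on $\cQ$. By Theorem
\ref{coding} we have $\mu=\Xi_*\nu$ for an invariant probability measure
$\nu$ on $X$. After passing to an ergodic component we may assume that
$\nu$ is ergodic. Since $X$ is the countable union of the invariant sets
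$X_u$, one of them has full measure. By Lemma \ref{compare},
$h_\mu=h_\nu\leq h$. If equality holds, then
$\mu\ll\Xi_*\lambda_u=\lambda$, and hence $\mu=\lambda$.

Finally, the entropy of an arbitrary invariant probability measure is the
average of the entropies of its ergodic components \cite{Ro67}. So it is at
most $h$, and it equals $h$ only if almost every component is $\lambda$.
\end{proof}

\end{document}
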